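\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\dtrdeg}{\trdeg^{\delta}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Orb}{\mathcal O}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A cyclic vector theorem for simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the cyclic vector theorem survives for differential equations with coefficients in a simple Lie algebra, when algebraic functions, integrals and exponentials may be adjoined. Every equation can be moved into the Slodowy slice of one particular nilpotent orbit, and for the general equation this orbit is the largest possible. In particular, the normal form with rank many parameters can be reached exactly in types $A_n$, $B_2$ and $B_3$. For the classical groups and $G_2$, the obstruction disappears once equations of smaller rank may be solved. As an application, every polynomial of degree $n\ge 3$ can be solved by linear differential equations in at most $(n-1)/2$ parameters.
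\end{abstract}

\maketitle

\section{Introduction}

A system of $n$ linear differential equations of order one can be exchanged for a single equation of order $n$. This is the cyclic vector theorem, and it replaces $n^2$ coefficients by $n$. Tsui \cite{Tsui} studied whether the general system can be simplified further and how many parameters are needed for other differential Galois groups. He also asked what is gained by adjoining exponentials before changing variables. This paper treats such questions for equations whose structure group is simple.

Let $(F,\delta)$ be a differential field of characteristic zero with algebraically closed field of constants $C$. Differential fields are assumed to contain $F$. Let $G$ be a connected almost simple matrix group over $C$ with Lie algebra $\g$ and rank $r$. A \emph{$G$-equation} over a differential field $M$ is an equation $\delta(Y)=AY$ with $A\in\g(M)$. An element $g\in G(M)$ acts by the \emph{gauge transformation}
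$$g\cdot A=gAg^{-1}+\delta(g)g^{-1}.$$
In the \emph{general $G$-equation}, the coordinates $a_i$ of $A$ in a basis of $\g$ are differential indeterminates, and the base field is $F\ang{a}$.

Every nilpotent orbit $\Orb\subset\g$ gives a candidate for the companion form. Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $f\in\Orb$, and let $\g^e$ be the centralizer of $e$. An equation has a \emph{normal form of type $\Orb$} over $M$ if it is gauge equivalent over $M$ to an element of the Slodowy slice $f+\g^e(M)$. This form has $\dim\g-\dim\Orb$ parameters. For the regular orbit it has $r$ parameters, and we call it the \emph{principal normal form}. Up to a choice of coordinates, it is the canonical form of an oper \cite{DS,BD} and the normal form of Seiss \cite{Seiss}.

The principal normal form exists for all equations over $C((x))$ by Frenkel and Zhu \cite{FZ}. It exists for irreducible equations over the function field of a curve by Arinkin \cite{Arinkin}. Over other fields the base must be enlarged. Robertz and Seiss \cite{RS} observe that $\SL_2$ already needs an extension, for instance a quadratic one. For the classical groups they use differential elimination to construct an extension that suffices for the general equation. One would like to know which extensions are really needed.

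Call an extension \emph{Liouvillian} if it is a finite tower of algebraic extensions and adjunctions of integrals and exponentials of integrals. Call a nilpotent orbit \emph{distinguished} if its triple lies in no proper parabolic subalgebra. Our main result is the following.

\begin{introthm}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]\label{intro:main}
There is a distinguished orbit $\Orb_*$ with the following properties.
\begin{enumerate}
\item Every $G$-equation over a nonconstant differential field has a normal form of type $\Orb_*$ over a finite extension.
\item If the general $G$-equation has a normal form of type $\Orb$ over a Liouvillian extension, then $\Orb$ lies in the closure of $\Orb_*$.
\end{enumerate}
The general $G$-equation has a principal normal form over a Liouvillian extension if and only if $G$ has type $A_n$, $B_2$ or $B_3$.
\end{introthm}

The orbit $\Orb_*$ is the distinguished orbit whose element $h$ is shortest. Thus three parameters and algebraic functions suffice for $\SO_7$, while for $\Sp_6$ no Liouvillian extension yields the principal normal form. For $E_8$ the theorem reduces $248$ parameters to $40$.

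One may hope to reach $r$ parameters with some other normal form. For $G_2$ this too is impossible.

\begin{introthm}[Theorem \ref{thm:G2}]\label{intro:G2}
Over Liouvillian extensions, the minimum number of parameters of the general $G_2$-equation is three.
\end{introthm}

The situation changes if we may solve auxiliary linear equations.

\begin{introthm}[Theorem \ref{thm:rank}]\label{intro:rank}
Let $G$ be of classical type or of type $G_2$. An equation with differential Galois group $G$ has a principal normal form over a tower of algebraic extensions and Picard-Vessiot extensions whose groups have rank less than $r$.
\end{introthm}

This has a consequence for the problem of simplifying polynomials. A \emph{$d$-tower} is a tower $K_0\subseteq\dots\subseteq K_m$ in which each $K_{i+1}$ is a Picard-Vessiot field over $K_i$ for an equation in at most $d$ parameters. By this we mean that its entries lie in a differential subfield of $K_i$ of differential transcendence degree at most $d$ over $F$. Algebraic extensions are allowed only if they arise in this way.

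\begin{introthm}[Theorem \ref{thm:half}]\label{intro:half}
An $N\times N$ equation with differential Galois group contained in $\OO_N$ or $\Sp_N$, where $N\ge2$, can be solved in an $\lfloor N/2\rfloor$-tower. Every polynomial of degree $n\ge3$ splits in an $\lfloor (n-1)/2\rfloor$-tower.
\end{introthm}

For comparison, Reichstein and Scavia \cite{ReS} recently showed that algebraic functions of $n-2-\lfloor\sqrt{n-2}\rfloor$ variables suffice for $n\ge5$. For $n=8$, Hilbert conjectured that algebraic functions of three variables do not suffice, whereas differential equations in three parameters do. Theorem \ref{intro:half} does not bound the classical resolvent degree, and we do not claim that it is sharp. We also do not know whether Theorem \ref{intro:rank} holds for $F_4$, $E_6$, $E_7$ and $E_8$.

\medskip

The proof of Theorem \ref{intro:main} has two halves. In the first we enlarge the orbit of a normal form by tilting its grading, until the orbit is distinguished. This adapts a device used by Babbitt and Varadarajan \cite{BV} for formal connections, and by Jiang, Liu and Savin \cite{JLS} and Gomez, Gourevitch and Sahi \cite{GGS} for Whittaker models. In the second we test a normal form on equations induced from $\SL_2$. A sequence of specializations removes all derivatives from the gauge transformation. What remains is a condition on an $\mathfrak{sl}_2$-triple, which we analyze by a maximization in the style of Kempf \cite{Kempf}. The last step in the proof of Theorem \ref{intro:G2} follows the argument of Hilbert \cite{Hilbert} and Cartan \cite{Cartan} on equations that cannot be solved by free functions.

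\section{Background}\label{section:background}

We use \cite{Kolchin} for differential algebra and \cite{vdPS} for Picard-Vessiot theory. All derivations are $C$-linear, and $\overline M$ is the algebraic closure of a field $M$.

\subsection{Nilpotent orbits}
This subsection applies over any algebraically closed field containing $C$. A \emph{grading element} is a semisimple $\mu\in\g$ whose adjoint eigenvalues are rational. We write $\g_j(\mu)$ for its eigenspaces and $\g_{\ge j}(\mu)$, $\g_{>j}(\mu)$, $\g_{\le j}(\mu)$ for their sums. Let $P_\mu$ and $G_\mu$ be the connected groups with Lie algebras $\g_{\ge0}(\mu)$ and $\g_0(\mu)$. The Killing form $\ang{\,,}$ is positive definite on the grading elements of a Cartan subalgebra, and we put $|\mu|^2=\ang{\mu,\mu}$.

A \emph{triple} satisfies $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The zero triple is allowed. For any triple we have
$$\g=\g^e\oplus[f,\g],\qquad \g^e\subseteq\g_{\ge0}(h),\qquad \g^f\subseteq\g_{\le0}(h),$$
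and the conjugacy class of $h$ determines the orbit of $f$. We need the following standard facts from \cite{CM,Slodowy,Vinberg}.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $f$ has weight $-2$ for each of several commuting grading elements, then $f$ lies in a triple in which $h$ has weight $0$ and $e$ has weight $2$ for each of them.
\item\label{N2} The group $G_\mu$ has finitely many orbits on $\g_{-2}(\mu)$.
\item\label{N3} If $f_1\in f+\g^e$ is nilpotent and $f_1\ne f$, then the orbit of $f_1$ has larger dimension than that of $f$ and contains $f$ in its closure.
\item\label{N4} A triple is distinguished if and only if it commutes with no nonzero grading element. The regular orbit is distinguished, and its element $h$ is longer than that of any other orbit. It is the only distinguished orbit exactly in types $A_n$, $B_2$ and $B_3$.
\end{enumerate}

\subsection{Horizontal points and specialization}
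Let $P$ be a parabolic subgroup with Lie algebra $\p$, let $X=G/P$, and let $\vv\supseteq\p$ be a $P$-stable subspace of $\g$. Points of $X$ over a local ring lift to $G$. Let $D$ be a derivation of a field $R$ and let $A\in\g(R)$. We call $x=gP\in X(R)$ \emph{$(D,A,\vv)$-horizontal} if
$$g^{-1}Ag-g^{-1}D(g)\in\vv(R).$$
This depends only on $x$. For $D=\delta$, such a point exists exactly when $A$ is gauge equivalent to an element of $\vv(R)$. An equation is \emph{irreducible} over an algebraically closed field if it is not gauge equivalent to an element of a proper parabolic subalgebra.

Let $t$ be transcendental over a field $k\supseteq C$. Embed $\overline{k(t)}$ in the field of Puiseux series in $1/t$ over $\overline k$. Setting $t=\infty$ gives a place $\pi$ with values in $\overline k$. Let $O\subset\overline{k(t)}$ be its valuation ring. For a subfield $k_0\subseteq k$, the place takes elements of $O$ algebraic over $k_0(t)$ to elements algebraic over $k_0$. Since $X$ is projective, $\pi(x)$ is defined for all $x\in X(\overline{k(t)})$.

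Call a derivation $D$ of $k(t)$ \emph{tame} if $D(k)\subseteq O$ and $D(t)/t\in O$. It induces the derivation $\overline D=\pi\circ D$ of $k$.

\begin{lemma}\label{lem:place}
Let $D$ be tame. Then $D(O)\subseteq O$ and $\pi\circ D=\overline D\circ\pi$ on $O$. If $A\in\g(O)$ and $x$ is $(D,A,\vv)$-horizontal, then $\pi(x)$ is $(\overline D,\pi(A),\vv)$-horizontal.
\end{lemma}

\begin{proof}
Differentiating minimal polynomials shows that $D(\overline k)\subseteq O$. The unique extension of $D$ to $\overline{k(t)}$ is given on Puiseux series by
$$D\Big(\sum c_qt^{-q}\Big)=\sum\Big(D(c_q)-q\,c_q\frac{D(t)}{t}\Big)t^{-q}.$$
This proves the first assertion. For the second, write $x=gP$ with $g\in G(O)$ and apply $\pi$.
\end{proof}

\begin{cor}\label{cor:liouville}
Let $M/K$ be a Liouvillian extension. If $A\in\g(K)$ is gauge equivalent over $\overline M$ to an element of $\vv(\overline M)$, then it is gauge equivalent over $\overline K$ to an element of $\vv(\overline K)$.
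\end{cor}

\begin{proof}
If $t$ is transcendental over a differential field $k$ and $\delta(t)$ or $\delta(t)/t$ lies in $k$, then $\delta$ is tame and $\overline\delta=\delta$. Apply Lemma \ref{lem:place} to each transcendental step of the tower, from the top down.
\end{proof}

The general $G$-equation has differential Galois group $G$ by \cite{Juan}. Since $G$ is connected, this persists over $\overline{F\ang a}$. An equation with matrix in $\p$ has its group inside a conjugate of $P$ by \cite[Proposition 1.31]{vdPS}. So the general equation is irreducible over $\overline{F\ang a}$. By Corollary \ref{cor:liouville}, it is irreducible over the algebraic closure of any Liouvillian extension.

\begin{lemma}\label{lem:generic}
Let $S$ be a closed subvariety of $\g$. Suppose the general $G$-equation is gauge equivalent over $\overline{F\ang a}$ to a point of $S$. Then every $G$-equation over a nonconstant differential field $M$ is gauge equivalent over $\overline M$ to a point of $S$.
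\end{lemma}

\begin{proof}
Let the gauge transformation $g$ be defined over $F\ang a(\theta)$ with $\theta$ algebraic. Choose $0\ne\Delta\in F\{a\}$ such that the minimal polynomial of $\theta$ has coefficients and invertible discriminant in $R=F\{a\}[1/\Delta]$, and such that $g\in G(R[\theta])$. Then $R[\theta]$ is a differential ring, and every differential homomorphism $R\to M$ extends to a differential homomorphism $R[\theta]\to\overline M$. This proves the lemma for all $A_0\in\g(M)$ with $\Delta(A_0)\ne0$.

Now let $A_0$ be arbitrary. Let $\gamma$ be the point of the big cell of $G$ whose coordinates $y$ are differential indeterminates over $M$, and put $B=\gamma\cdot A_0$. Since $\delta(\gamma)=B\gamma-\gamma A_0$, the field $M\ang y$ is differentially algebraic over $M\ang B$. So the $\dim G$ coordinates of $B$ are differentially algebraically independent, and $\Delta(B)$ is a nonzero differential rational function of $y$. As $M$ is nonconstant, this function is defined and nonzero at some point of the big cell over $M$ \cite[Section II.6]{Kolchin}. We may therefore replace $A_0$ by an equivalent matrix with $\Delta(A_0)\neq0$.
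\end{proof}

\section{Raising normal forms}\label{section:raising}

In this section $M$ is an algebraically closed differential field. Grading elements and triples are defined over $C$. The first lemma is the usual Drinfeld-Sokolov normalization.

\begin{lemma}\label{lem:DS}
Let $f\in\g_{-2}(\mu)$, and complete it to a triple as in \ref{N1}. Every $A\in f+\g_{>-2}(\mu)(M)$ is gauge equivalent to an element of $f+\g^e(M)$.
\end{lemma}

\begin{proof}
Treat the degrees $j>-2$ in increasing order. Write the degree $j$ component of $A$ as $c+[f,u]$ with $c\in\g^e$ and $u\in\g_{j+2}(\mu)$. Since $j+2>0$, the matrix $\exp(u)\cdot A$ equals $A-[f,u]$ plus terms of degree greater than $j$. Its degree $j$ component is thus $c$, and the lower components are unchanged.
\end{proof}

\begin{cor}\label{cor:oper}
Fix a Borel subalgebra $\mathfrak b$. If an irreducible $A\in\g(M)$ lies in the sum of $\mathfrak b$ and the negative simple root spaces, then it has a principal normal form.
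\end{cor}

\begin{proof}
By irreducibility, each negative simple root vector has a nonzero coefficient. A gauge transformation in the maximal torus makes these coefficients $1$. Now apply Lemma \ref{lem:DS} to the principal grading.
\end{proof}

\begin{prop}\label{prop:raise}
Suppose $A\in\g(M)$ is irreducible and has a normal form of type $\Orb$. Then it has a normal form whose type is distinguished and contains $\Orb$ in its closure.
\end{prop}

\begin{proof}
Assume $A\in f+\g^e(M)$ with $\Orb$ not distinguished. By induction on the codimension of $\Orb$, it suffices to find a normal form of a larger type.

By \ref{N4}, some nonzero grading element $z$ commutes with the triple. Write $A=f+\sum A_{ij}$, where $A_{ij}\in\g^e(M)$ has weight $i\ge0$ for $h$ and weight $j$ for $z$. Since $A$ is irreducible, it does not lie in $\g_{\ge0}(z)$. So we can define
$$\tau=\min\Big\{\frac{i+2}{|j|}\;\Big|\;j<0,\ A_{ij}\ne0\Big\},\qquad\mu=h+\tau z.$$
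Then $A\in\g_{\ge-2}(\mu)$, and its component of degree $-2$ is $f+\nu$ with $0\ne\nu\in\g^e(M)$. This component is nilpotent. By \ref{N3}, its orbit is larger than $\Orb$ and contains $\Orb$ in its closure.

By \ref{N2}, each orbit of $G_\mu(M)$ on $\g_{-2}(\mu)(M)$ has a $C$-point. Choose $\gamma\in G_\mu(M)$ such that $f_1=\Ad(\gamma)(f+\nu)$ is defined over $C$. As $\delta(\gamma)\gamma^{-1}$ has degree $0$, we get $\gamma\cdot A\in f_1+\g_{>-2}(\mu)(M)$. Lemma \ref{lem:DS} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{section:main}

We now bound the orbits that can occur. We begin with a statement about Lie algebras over an algebraically closed field containing $C$.

\begin{lemma}\label{lem:norm}
Let $(e,h,f)$ be a distinguished triple and $\mu$ a grading element with $e,h\in\g_{\ge0}(\mu)$ and $f\in\g_{\ge-2}(\mu)$. Then $|\mu|\le|h|$, with equality only if $\mu$ is conjugate to $h$.
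\end{lemma}

\begin{proof}
Conjugating $\mu$ by $P_\mu$ does not change the spaces $\g_{\ge j}(\mu)$, so we may assume $[\mu,h]=0$. Let $\Pi$ be the set of all grading elements that commute with $h$ and satisfy the hypotheses.

The part of $\Pi$ in a Cartan subalgebra containing $h$ is the set of rational points of a polyhedron. Its inequalities are $\alpha(\mu)\ge0$ for the roots $\alpha$ occurring in $e$, and $\beta(\mu)\ge-2$ for the roots $\beta$ occurring in $f$. The polyhedron is bounded, since a rational unbounded direction $\nu$ would put the triple in $\g_{\ge0}(\nu)$. Up to isometry only finitely many such polyhedra occur. So the norm attains a maximum on $\Pi$. By the Cauchy-Schwarz inequality, it suffices to show that $|\mu|^2=\ang{\mu,h}$ for every $\mu\in\Pi$ of maximal norm.

Let $f_1$ be the component of $f$ in $\g_{-2}(\mu)$ and $e_0$ the component of $e$ in $\g_0(\mu)$. Taking the degree $-2$ part of $[e,f]=h$ gives $[e_0,f_1]=0$. Apply \ref{N1} to $f_1$ and the pair $\mu,h$ to get a triple $(e_1,h_1,f_1)$. The grading element $z=\mu-h_1$ commutes with this triple and with $\mu$ and $h$. In particular $\ang{z,h_1}=\ang{z,[e_1,f_1]}=0$.

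We have $e_0\in\g^{f_1}\subseteq\g_{\le0}(h_1)$ and $e_0\in\g_0(\mu)$, so $e_0\in\g_{\ge0}(z)$. Also $f_1\in\g_0(z)$. The remaining components of $e$ and $f$ satisfy the inequalities for $\mu$ strictly. Hence $\mu+\varepsilon z\in\Pi$ for small rational $\varepsilon>0$. Since
$$|\mu+\varepsilon z|^2=|\mu|^2+(2\varepsilon+\varepsilon^2)|z|^2,$$
maximality forces $z=0$. Thus $\mu=[e_1,f_1]$. Finally $h-\mu$ commutes with $f_1$, so $\ang{h-\mu,\mu}=0$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:obstruction}
Let $\mu\in\g$ be a grading element. Suppose that every $G$-equation over a nonconstant algebraically closed differential field is gauge equivalent to an element of $\g_{\ge-2}(\mu)$. Then $|\mu|\le|h|$ for every distinguished triple $(e,h,f)$, with equality only if $\mu$ is conjugate to $h$.
\end{prop}

\begin{proof}
Put $P=P_\mu$, $X=G/P$ and $\vv=\g_{\ge-2}(\mu)$. Let $\varphi$ denote both the homomorphism $\SL_2\to G$ given by the triple and its differential.

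\emph{Step 1: a test equation.} Let $s$ be a differential indeterminate over $F$. For a polynomial $\xi(\sigma)=a+b\sigma+c\sigma^2$ over $C$, write $\dot\xi=d\xi/d\sigma$. Let $D_\xi$ be the derivation of $\overline{F\ang s}$ that kills $F$, commutes with $\delta$, and sends $s$ to $\xi(s)$. Put $y=\delta(s)^{-1/2}$ and
$$W=\begin{pmatrix}y&sy\\ \delta(y)&\delta(sy)\end{pmatrix}\in\SL_2,\qquad m(\xi)=\begin{pmatrix}-b/2&a\\-c&b/2\end{pmatrix}.$$
From $D_\xi(y)=-\frac12\dot\xi(s)y$ we get $D_\xi(W)=W\,m(\xi)$.

Let $M$ be the subfield of $\overline{F\ang s}$ killed by all $D_\xi$. It is an algebraically closed differential field. It contains the entries of $\delta(W)W^{-1}$, among them the nonconstant element $\delta^2(y)/y$. By hypothesis there is $p\in G(M)$ that takes $\varphi(\delta(W)W^{-1})$ into $\vv(M)$. Put $g=(p\,\varphi(W))^{-1}$. Then
$$g^{-1}\delta(g)\in\vv,\qquad D_\xi(g)=-\varphi(m(\xi))\,g.$$
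With $\partial=\delta(s)^{-1}\delta$, the point $x=gP$ therefore satisfies
\begin{equation}\label{eq:horizontal}
x\text{ is }(\partial,0,\vv)\text{-horizontal and }(D_\xi,-\varphi(m(\xi)),\p)\text{-horizontal for all }\xi.
\end{equation}

\emph{Step 2: removing the derivatives of $s$.} Define $u_0=\delta(s)$ and $u_{i+1}=\partial(u_i)/u_i$. Then $F(s,u_0,\dots,u_i)=F(s,\delta s,\dots,\delta^{i+1}s)$, so $s$ and the $u_i$ are algebraically independent over $F$. Let $R_j=F(s,u_j,u_{j+1},\dots)$, so that $R_j=R_{j+1}(u_j)$. We will specialize $u_0,u_1,\dots$ to $\infty$ in turn.

We claim that each $R_j$ carries derivations $\partial$ and $D_\xi$, induced from those of $R_{j-1}$ when $j>0$, with the following properties for $i\ge j$:
\begin{enumerate}[label=(\alph*)]
\item $\partial(s)=1$ and $\partial(u_i)=u_iu_{i+1}$; also $\partial(F)\subseteq u_0^{-1}F$ if $j=0$, and $\partial(F)=0$ if $j>0$;
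\item $D_\xi(F)=0$, $D_\xi(s)=\xi(s)$, and $D_\xi(u_j)=\kappa u_j+\lambda$ with $\kappa,\lambda\in C[s]$;
\item $D_\xi(u_{i+1})=\partial\big(D_\xi(u_i)/u_i\big)-\dot\xi(s)u_{i+1}$.
\end{enumerate}
For $j=0$ these follow from $D_\xi(u_0)=\dot\xi(s)u_0$ and $[D_\xi,\partial]=-\dot\xi(s)\partial$.

Assume them for $j$, and take the place $u_j=\infty$, with valuation ring $O$. By (a), $\partial$ is tame. By (b), $D_\xi(u_j)/u_j\in O$. The $u_i$ with $i>j$ are units, so (c) shows by induction that $D_\xi(u_i)\in O$ for $i>j$. Hence $D_\xi$ is tame. The induced derivations of $R_{j+1}$ inherit (a) and (c). They satisfy (b) because (c) for $i=j$ reduces to
$$D_\xi(u_{j+1})=\partial(\kappa)-\dot\xi(s)u_{j+1}.$$
This proves the claim.

The point $x$ is algebraic over $F(s,u_0,\dots,u_n)$ for some $n$. Apply Lemma \ref{lem:place} for $j=0,\dots,n$. We obtain a point that still satisfies \eqref{eq:horizontal} and is defined over $k=\overline{F(s)}$. On $k$, the induced derivations are $\partial=d/ds$ and $D_\xi=\xi(s)\partial$.

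\emph{Step 3: the resulting triple.} Write this point as $gP$ with $g\in G(k)$, and put $\eta=g^{-1}\partial(g)$ and $\psi=\Ad(g^{-1})\circ\varphi$. Now \eqref{eq:horizontal} says
$$\eta\in\vv(k),\qquad\psi(m(\xi))+\xi(s)\eta\in\p(k).$$
By linearity this holds for all $\xi\in k[\sigma]$ of degree at most two. So $\psi$ maps $\mathfrak{sl}_2(k)$ into $\vv(k)$, and it maps $\{m(\xi)\mid\xi(s)=0\}$ into $\p(k)$. The identity
$$(1,s)\,m(\xi)=-\tfrac12\dot\xi(s)\,(1,s)+(0,\xi(s))$$
shows that the latter set is the Borel subalgebra stabilizing the line through $(1,s)$. Hence a $G(k)$-conjugate of $(e,h,f)$ satisfies the hypotheses of Lemma \ref{lem:norm}.
\end{proof}

\begin{thm}\label{thm:main}
Exactly one distinguished orbit $\Orb_*$ minimizes $|h|$. Every $G$-equation over a nonconstant differential field has a normal form of type $\Orb_*$ over a finite extension. If the general $G$-equation has a normal form of type $\Orb$ over a Liouvillian extension, then $\Orb\subseteq\overline{\Orb_*}$.
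\end{thm}

\begin{proof}
Suppose the general equation has a normal form of type $\Orb$ over a Liouvillian extension $M$. It is irreducible over $\overline M$. By Proposition \ref{prop:raise}, it has a normal form over $\overline M$ of a distinguished type $\Orb_1$ with $\Orb\subseteq\overline{\Orb_1}$. Let $(e_1,h_1,f_1)$ be a triple for $\Orb_1$. Its slice lies in $\g_{\ge-2}(h_1)$.

By Corollary \ref{cor:liouville} and Lemma \ref{lem:generic}, the hypothesis of Proposition \ref{prop:obstruction} holds for $\mu=h_1$. So $|h_1|<|h|$ for every distinguished orbit other than $\Orb_1$. Thus $\Orb_1$ is the unique minimizer $\Orb_*$.

Taking $M=F\ang a$ and $\Orb=\{0\}$ shows that the minimizer exists and that the general equation has a normal form of type $\Orb_*$ over $\overline{F\ang a}$. Lemma \ref{lem:generic} extends this to all equations.
\end{proof}

Together with \ref{N4}, this gives

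\begin{cor}\label{cor:main}
If $G$ has type $A_n$, $B_2$ or $B_3$, then every $G$-equation over a nonconstant differential field has a principal normal form over a finite extension. In all other types, the general $G$-equation has no principal normal form over any Liouvillian extension.
\end{cor}

The orbit $\Orb_*$ can be read off from the classification in \cite{CM}. For $\SO_N$ and $\Sp_N$, it is the partition of $N$ into distinct odd, respectively distinct even, parts $\lambda_i$ that minimizes $\sum\lambda_i^3$. For the exceptional groups we obtain
$$\begin{array}{c|ccccc}
\Orb_*&G_2(a_1)&F_4(a_3)&E_6(a_3)&E_7(a_5)&E_8(a_7)\\ \hline
\text{parameters}&4&12&12&21&40
\end{array}$$

\section{Solving auxiliary equations}\label{section:towers}

In this section all differential fields have field of constants $C$.

\subsection{Orthogonal and symplectic equations}
Let $V$ be a differential module of dimension $N$ over a field $M$. Suppose $V$ has a nondegenerate symmetric or alternating form with $\delta(v,w)=(\delta v,w)+(v,\delta w)$. We call $V$ a \emph{module with form}. These modules correspond to the equations with differential Galois group in $\OO_N$ or $\Sp_N$. Related decompositions of such equations are studied in \cite{BHMW}.

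For $v\in V$ write $v_i=\delta^iv$. We say $v$ has \emph{depth} $m$ if $(v,v_j)=0$ for $j<m-1$ and $(v,v_{m-1})\ne0$. Differentiating gives
\begin{equation}\label{eq:depth}
(v_i,v_j)=\begin{cases}0&\text{if }i+j<m-1,\\(-1)^i(v,v_{m-1})&\text{if }i+j=m-1.\end{cases}
\end{equation}
So $m$ is odd in the symmetric case and even in the alternating case. The span $U$ of $v_0,\dots,v_{m-1}$ is nondegenerate of dimension $m$. Composing $\delta$ with orthogonal projection makes $U^\perp$ a module with form. Let $w$ be the projection of $v_m$ to $U^\perp$. If $w=0$, then $U$ and $U^\perp$ are submodules of $V$.

\begin{lemma}\label{lem:deeper}
If $w\ne0$, $\dim U^\perp\ge2$, and the module $U^\perp$ is trivial, then $V$ has a vector of depth $m+2$.
\end{lemma}

\begin{proof}
The horizontal vectors of $U^\perp$ form a nondegenerate $C$-space of dimension at least two. Such a space is spanned by isotropic vectors. Choose an isotropic horizontal $\ell$ with $(\ell,w)\ne0$.

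Then $\delta\ell\in U$, and $(\delta\ell,v_i)=-(\ell,v_{i+1})$ is zero for $i\le m-2$ and nonzero for $i=m-1$. By \eqref{eq:depth}, $\delta\ell=cv$ with $c\ne0$. Hence $\delta^j\ell\in U$ for $1\le j\le m$, and $\delta^{m+1}\ell\equiv cw$ modulo $U$. So $\ell$ has depth $m+2$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose $M$ is closed under square roots and $V$ has a vector of depth $m\ge N-1$. Then, in a suitable basis, $V$ is given by an equation in at most $\lfloor N/2\rfloor$ parameters.
\end{lemma}

\begin{proof}
Put $c_n=(v,v_n)$, and rescale $v$ so that $c_{m-1}=1$. The product $(v_i,v_j)$ equals $(-1)^ic_{i+j}$ plus an integer combination of derivatives of the $c_n$ with $n<i+j$. Compare $(v_n,v)$ with $(v,v_n)$. If $n\equiv m\pmod 2$, this expresses $c_n$ through derivatives of its predecessors.

So all $(v_i,v_j)$ with $i+j\le2m-1$ lie in the differential field $E$ generated over $F$ by the $\lfloor m/2\rfloor$ elements $c_{m-1+2k}$ with $1\le k\le m/2$. It follows that $v_m-w$ is an $E$-linear combination of $v_0,\dots,v_{m-1}$. This settles the case $m=N$.

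If $m=N-1$, then the form is symmetric and $N$ is even. Choose $\ell\in U^\perp$ with $(\ell,\ell)=1$ and write $w=c\ell$. As in Lemma \ref{lem:deeper}, we get $\delta\ell=-cv$. In the basis $v_0,\dots,v_{m-1},\ell$, the equation is defined over $E\ang c$, which has $N/2$ generators.
\end{proof}

\begin{thm}\label{thm:half}
Let $K$ be a differential field. Every module with form over $K$ of dimension $N\ge2$ becomes trivial in an $\lfloor N/2\rfloor$-tower over $K$. Every polynomial over $K$ of degree $n\ge3$ splits in an $\lfloor(n-1)/2\rfloor$-tower over $K$.
\end{thm}

\begin{proof}
Let $d=\lfloor N/2\rfloor$, and let $M$ be the union of all $d$-towers over $K$ inside a differential closure of $K$. This is a differential field in which every equation in at most $d$ parameters has a fundamental solution matrix. In particular, $M$ contains an element $x$ with $\delta(x)=1$. It is also closed under square roots, since $\sqrt b$ satisfies $\delta(y)=\frac{\delta(b)}{2b}y$.

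We show by induction on $\dim V$ that every module with form over $M$ of dimension at most $N$ is trivial. Let $V\ne0$. In the symmetric case $V$ has a vector of depth one. In the alternating case it has a vector of depth two. Indeed, otherwise $(v,\delta w)+(w,\delta v)=0$ for all $v,w$, and replacing $v$ by $xv$ gives $(w,v)=0$.

Choose $v$ of maximal depth $m$. If $m\ge\dim V-1$, then $V$ is trivial by Lemma \ref{lem:count}. Otherwise $U^\perp$ is trivial by induction, and Lemma \ref{lem:deeper} forces $w=0$. Then $V=U\oplus U^\perp$ is trivial by induction.

For the second assertion, it suffices to treat a separable polynomial $q$ of degree $n\ge3$, as lower degrees are covered by square roots or by the same argument. The derivation extends uniquely to the algebra $K[y]/(q)$, and the trace form makes it a module with form. This module is the orthogonal sum of $K$ and the trace zero part, which has dimension $n-1$. Taking $N=n-1$, we find that the constants of $M[y]/(q)$ have dimension $n$ over $C$. This algebra is a product of finite extensions of $M$, each with constants $C$. So it has $n$ factors, and $q$ splits over $M$.
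\end{proof}

\subsection{Principal normal forms}
In type $G_2$, let $\alpha$ and $\beta$ be the short and long simple roots. Write $E_\gamma$ for root vectors, and $\SL_2(\gamma)$ for the subgroup attached to a root $\gamma$. Let $(e,h,f)$ be the triple of the short root $2\alpha+\beta$. It commutes with $\SL_2(\beta)$, and
$$\g^e=\mathfrak{sl}_2(\beta)\oplus Ce\oplus T,$$
where $T=CE_{3\alpha+\beta}\oplus CE_{3\alpha+2\beta}$ is the standard representation of $\SL_2(\beta)$.

\begin{lemma}\label{lem:G2form}
An irreducible $G_2$-equation over an algebraically closed differential field $M$ either has a principal normal form or is gauge equivalent to
\begin{equation}\label{eq:G2form}
f+A_\beta+ce+w,\qquad A_\beta\in\mathfrak{sl}_2(\beta)(M),\quad c\in M,\quad w\in T(M).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:raise} we may assume that $A$ is in normal form of type $G_2(a_1)$, the only other distinguished orbit. For this orbit $\alpha$ and $\beta$ have degrees $0$ and $2$. So $E_{-3\alpha-2\beta}$ does not occur in $A$.

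The degree $-2$ part of $A$ is a binary cubic for $\SL_2(\alpha)$. Since the cubic has a root, a gauge transformation in $\SL_2(\alpha)$ removes $E_{-3\alpha-\beta}$. As $\alpha(h)=1$ and $\beta(h)=0$, we now have $A\in\g_{\ge-2}(h)$.

If the coefficient of $f$ is nonzero, make it $1$ using the torus and apply Lemma \ref{lem:DS}. If it is zero, a gauge transformation in $\SL_2(\beta)$ removes $E_{-\alpha-\beta}$, and Corollary \ref{cor:oper} applies.
\end{proof}

\begin{thm}\label{thm:rank}
Let $G$ be of classical type or of type $G_2$, and let $A\in\g(K)$ have differential Galois group $G$. Then $A$ has a principal normal form over a finite tower of algebraic extensions and Picard-Vessiot extensions whose groups have rank less than $r$. Over this tower its group is still $G$.
\end{thm}

\begin{proof}
After a Picard-Vessiot step with group $H$, the group of $A$ is a normal subgroup of $G$, and the quotient is also a quotient of $H$. Nontrivial quotients of $G$ have rank $r$. So the group stays $G$ throughout, and $A$ stays irreducible. We pass to the algebraic closure after every step. In type $A_n$, Proposition \ref{prop:raise} now suffices.

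In types $B$, $C$ and $D$, the standard representation gives a simple module with form $V$. A nonzero isotropic vector has finite depth, since otherwise it would generate a totally isotropic submodule. This depth is at least three in the symmetric case and at least two in the alternating case. So the group of $U^\perp$ has rank less than $r$. As long as $m\le N-2$, we have $w\ne0$ by simplicity, and we adjoin the solutions of $U^\perp$ and apply Lemma \ref{lem:deeper}. We end with a vector $v$ of depth $m\ge N-1$.

Let $V_i$ be the span of $v_0,\dots,v_{i-1}$ for $i\le n$, where $n=r$ in types $B$ and $C$, and $n=r-1$ in type $D$. By \eqref{eq:depth}, this flag is isotropic, so its stabilizer is a Borel subgroup. We have $\delta V_i\subseteq V_{i+1}$ for $i<n$, and $\delta V_n\subseteq V_n^\perp$ in types $B$ and $D$. These conditions say that, in a basis adapted to the flag, the only negative roots in the matrix of $V$ are simple. Apply Corollary \ref{cor:oper}.

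In type $G_2$ we may start from \eqref{eq:G2form}. Adjoin a fundamental solution matrix in $\SL_2(\beta)$ for $A_\beta$, and use it to remove $A_\beta$. The remaining roots are $\pm(2\alpha+\beta)$, $3\alpha+\beta$ and $3\alpha+2\beta$. In the base $\alpha_1=2\alpha+\beta$, $\beta_1=-3\alpha-\beta$, they are $\pm\alpha_1$, $-\beta_1$ and $3\alpha_1+\beta_1$. So Corollary \ref{cor:oper} applies again.
\end{proof}

\section{The general $G_2$-equation}\label{section:G2}

We end by showing that for $G_2$ the obstruction of Section \ref{section:main} is not special to the principal normal form.

\begin{thm}\label{thm:G2}
Over an algebraic extension, the general $G_2$-equation is gauge equivalent to an equation in three parameters. If it is gauge equivalent to $B$ over a Liouvillian extension $M$, then $\dtrdeg_FF\ang B\ge3$.
\end{thm}

\begin{proof}
For the first assertion we may start from \eqref{eq:G2form}. Here $w\neq0$, because the differential Galois group is $G_2$. Use $\SL_2(\beta)$ to arrange $w=E_{3\alpha+2\beta}$. If $E_{-\beta}$ occurs in $A_\beta$, a gauge transformation $\exp(tE_\beta)$ removes the Cartan component of $A_\beta$ and fixes $w$. In either case at most three coefficients remain.

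For the second assertion, suppose $B=p\cdot A$ with $p\in G(M)$ and $\dtrdeg_FF\ang B\le2$. Let $X=G/P$ be a five-dimensional flag variety of $G=G_2$.

\emph{Step 1: removing the Liouvillian extension.} Let $M(Y)$ be the function field of $G$ over $M$, with $\delta(Y)=AY$. The subfield $L=F\ang Y$ contains $F\ang a$, so the big cell coordinates $y$ of $Y$ are differential indeterminates over $F$. For $\xi\in\g$, let $D_\xi$ be the $M$-linear derivation with $D_\xi(Y)=Y\xi$. It commutes with $\delta$. Call a point of $X$ \emph{equivariant} if it is $(D_\xi,-\xi,\p)$-horizontal for all $\xi$.

The point $x=(pY)^{-1}P$ is equivariant. Since $\delta(pY)=BpY$, we have $\dtrdeg_FF\ang x\le2$. Specialize the transcendental generators of $M$ to $\infty$, as in Corollary \ref{cor:liouville}. By Lemma \ref{lem:place}, this preserves equivariance and all differential relations among the coordinates of $x$. So we may assume $x\in X(\overline L)$.

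\emph{Step 2: spending one parameter on the independent variable.} Let $L_1=F(y,\partial y,\partial^2y,\dots)$ be generated by indeterminates, and let $R=L_1(u_0,u_1,\dots)$. Define a derivation $\partial$ of $R$ as the notation suggests, with $\partial(u_j)=u_ju_{j+1}$ and $\partial|_F=u_0^{-1}\delta$. Put $\delta=u_0\partial$. The $y$ are differential indeterminates for $\delta$, so $L\subseteq R$. Extend $D_\xi$ to $R$ so that it kills the $u_j$ and commutes with $\partial$.

Specialize $u_0,u_1,\dots$ to $\infty$ in turn. The derivations $\partial$ and $D_\xi$ are tame at each stage. The composite is a place $\pi$ of $\overline R$ with values in $\overline{L_1}$, and the $u_j$ have rationally independent negative values. By Lemma \ref{lem:place}, $\partial$ preserves the valuation ring and induces an $F$-linear derivation of $\overline{L_1}$. The point $\pi(x)$ is equivariant.

Choose an affine chart of $X$ around $\pi(x)$. Let $z_1,\dots,z_5$ be the coordinates of $x$ and put $\bar z_i=\pi(z_i)$. By equivariance, the matrix $(D_\xi\bar z_i)$ has rank five. So the $\bar z_i$ are algebraically independent over $F$. In particular $\partial(\bar z_1)\ne0$, and $\partial(z_1)$ is a unit.

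Let $\partial_1=\partial(z_1)^{-1}\partial=\delta(z_1)^{-1}\delta$, and use the same symbol for the induced derivation of $\overline{L_1}$. Define $c_0=\delta(z_1)$ and $c_{j+1}=\partial_1(c_j)/c_j$. If $c_j=u_j\epsilon$ with $\epsilon$ a unit, then
$$c_{j+1}=\frac{u_{j+1}+\partial(\epsilon)/\epsilon}{\partial(z_1)}.$$
So by induction each $c_j$ is $u_j$ times a unit.

The field $F(z,\delta z,\dots,\delta^kz)$ has transcendence degree at most $2k+O(1)$. It contains $c_0,\dots,c_{k-1}$, whose values are independent, and its residue field contains $N_k=F(\bar z,\partial_1\bar z,\dots,\partial_1^k\bar z)$. Abhyankar's inequality gives
\begin{equation}\label{eq:growth}
\trdeg_FN_k\le k+O(1).
\end{equation}
Put $N=\bigcup N_k\subseteq\overline{L_1}$. Since $[D_\xi,\partial_1]=-\partial_1(D_\xi\bar z_1)\,\partial_1$, this field is stable under $\partial_1$ and the $D_\xi$.

\emph{Step 3: an invariant differential form.} Let $\mathcal C\subset\Omega_{N/F}$ be the space of forms that vanish on $\partial_1$. The Lie derivative makes it a module over $N[\partial_1]$, generated by the nonzero forms $\theta_i=d\bar z_i-\partial_1(\bar z_i)\,d\bar z_1$ for $2\le i\le5$.

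Let $W_n\subset\Omega_{\overline{L_1}/F}$ be spanned by the differentials of $y,\partial y,\dots,\partial^ny$. The \emph{order} of a nonzero form is the least $n\ge0$ for which it lies in $W_n$. The Lie derivative along $\partial$ raises the order by exactly one. On $\mathcal C$ it is proportional to the Lie derivative along $\partial_1$. So $\mathcal C$ is torsion free, hence free, and it has rank one by \eqref{eq:growth}.

Let $\omega$ be a generator, say of order $n$, and let $\omega_i$ be its $i$th Lie derivative along $\partial_1$. The $\omega_i$ form a basis of $\mathcal C$ over $N$, and $\omega_i$ has order $n+i$. The Lie derivative along $D_\xi$ preserves $\mathcal C$ and $W_n$. It therefore preserves $\mathcal C\cap W_n=N\omega$.

Contracting $d\omega$ with $\partial_1$ gives $\omega_1$. Hence
$$d\omega\equiv d\bar z_1\wedge\omega_1+\sum_{1\le i<j}c_{ij}\,\omega_i\wedge\omega_j\pmod\omega$$
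with $c_{ij}\in N$. As $\omega\in W_n$, the form $d\omega$ lies in the ideal generated by $W_n$. The forms $\omega_2,\omega_3,\dots$ are independent modulo $W_n$ and $\omega_1$, so $c_{ij}=0$ for $i\ge2$. Thus $d\omega$ has rank at most two on the kernel of $\omega$.

Define a linear functional on $\g(N)$ by $\ell(\xi)=\omega(D_\xi)$. Since the $D_\xi$ preserve $N\omega$, Cartan's formula gives
$$d\omega(D_\xi,D_\zeta)=\ell([\xi,\zeta])\qquad\text{for }\xi,\zeta\in\ker\ell.$$
So the form $\ell([\,,])$ has rank at most four on $\g(N)$. This rank is the dimension of the coadjoint orbit of $\ell$, and nonzero orbits of $G_2$ have dimension at least six. Hence $\ell=0$.

Because $[\partial_1,D_\xi]\in N\partial_1$, it follows by induction that $\omega_i(D_\xi)=0$ for all $i$. In particular $\theta_2(D_\xi)=0$ for all $\xi$. This contradicts the fact that $(D_\xi\bar z_i)$ has rank five.
\end{proof}

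\end{document}
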